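\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global convergence and optimal relaxation rates\\
for self-organized alignment dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space-homogeneous kinetic model of alignment on the sphere, with alignment and noise intensities depending on the mean velocity. We determine the optimal rate of convergence to a stable von Mises--Fisher equilibrium, by showing that the slowest mode is simple and axisymmetric in every dimension. This rate improves that of Degond, Frouvelle and Liu, holds in every Sobolev space, and is attained by generic solutions. Above a second order phase transition, we remove the smallness condition on the initial datum and find the sharp dependence of the constant on the initial alignment. For merely Lipschitz coefficients, we prove that every solution converges to a single equilibrium and we characterize asymptotic stability. We also obtain the exact law of relaxation at degenerate equilibria.
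\end{abstract}

\section{Introduction}

In this work we describe the long-time behavior of the alignment model
\begin{equation}\label{model}
\partial_tf=\tau(|J_f|)\Delta f-\nu(|J_f|)\nabla\cdot(f\,P_{\omega^\perp}\Omega_f),
\qquad J_f=\int_\Sp\omega f\,\dd\omega,\quad \Omega_f=\frac{J_f}{|J_f|}.
\end{equation}
Here $f$ is a distribution of mass $\rho>0$ on the unit sphere $\Sp$ of $\R^n$, $n\ge2$, and $P_{\omega^\perp}$ is the projection on the tangent space. The equilibria are the uniform distribution and families $\{\rho M_{\kappa\Omega},\ \Omega\in\Sp\}$ of von Mises--Fisher distributions, which are determined by the ratio $k=\nu/\tau$.

Our starting point is the main stability theorem of Degond, Frouvelle and Liu \cite[Theorem~2]{DFL}. It assumes that $k$ is increasing with Lipschitz derivative, and concerns a family on which $|J_f|=j>0$ and on which the number $\theta$ defined in \eqref{theta} is less than $1$. It states that if $s>\frac{n-1}2$ and $f_0$ is close enough to $\rho M_{\kappa\Omega}$ in $H^s$, then for some $\Omega_\infty$,
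\begin{equation}\label{old}
\|f(t)-\rho M_{\kappa\Omega_\infty}\|_{H^s}\le C\|f_0-\rho M_{\kappa\Omega}\|_{H^s}\,e^{-\tau(j)(1-\theta)\Lambda_\kappa t},
\end{equation}
where $\Lambda_\kappa$ is the Poincar\'e constant of $M_{\kappa\Omega}$. We improve this theorem in four ways.
\begin{itemize}
\item[(i)] We find the optimal rate $\lambda$, which is given by one scalar equation. It is strictly larger than the rate in \eqref{old} whenever $k'(j)>0$, by a factor at least $2-o(1)$ as $\kappa\to\infty$ if $n\ge3$. Generic solutions converge at exactly this rate.
\item[(ii)] The estimate holds for all $s\in\R$, and uniformly on weakly compact subsets of the basin of attraction. Above a second order phase transition it holds for all data with $J_{f_0}\ne0$, with the constant $C|J_{f_0}|^{-\lambda/\lambda_+}$, where $\lambda_+$ is the growth rate at the uniform distribution. This power is optimal.
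\item[(iii)] Every solution converges to a single equilibrium, with no monotonicity, differentiability or non-degeneracy assumption on $k$. In the same generality, we give a necessary and sufficient condition for asymptotic stability.
\item[(iv)] In the borderline case $\theta=1$, we give the exact asymptotic law of relaxation.
\end{itemize}

When $k$ is linear, convergence of all solutions is due to Frouvelle and Liu \cite{FL}. If moreover $n=2$, \eqref{model} is the noisy Kuramoto model. For that model, Bertini, Giacomin and Pakdaman \cite{BGP} symmetrized the linearized operator and bounded its gap from below, Giacomin, Pakdaman and Pellegrin \cite{GPP} obtained convergence at any rate below the gap, and Delarue and Tse \cite{DT} obtained estimates which are uniform when $|J_{f_0}|$ is bounded below. Mun and Rosenzweig \cite{MuR} recently noted that the optimal gap was not known even in this case. That a gap transverse to a manifold of equilibria yields local convergence is a classical principle \cite{Henry}. The main difficulty in (i) is to locate the gap: we show that it always belongs to the axisymmetric sector, although the constant $\Lambda_\kappa$ in general does not.

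For general $k$, the LaSalle principle of \cite[Proposition~3.2]{DFL} excludes intervals of equilibria and leaves open the convergence of $\Omega_f$. Choi, Jeong and Seo \cite{CJS} prove convergence for McKean--Vlasov equations with analytic potentials, and Hale and Raugel \cite{HR} for differentiable gradient-like systems with a one-dimensional kernel. Neither setting covers (iii). Local rates for McKean--Vlasov equations with several equilibria are derived from functional inequalities in \cite{MoR}. Critical decay of order $t^{-1/2}$ appears in \cite{FL} and, for a Curie--Weiss model with a closed equation for the mean, in \cite{HWX}.

Section~\ref{sec-model} sets up the model and rewrites it in a moving frame. The main theorems are stated and proved in Section~\ref{sec-main}, and applied to phase transitions in Section~\ref{sec-phase}. Section~\ref{sec-concl} concludes. Appendix~\ref{app} contains the comparison between the symmetry sectors.

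\section{The model and its equilibria}\label{sec-model}

\subsection{Solutions and first estimates}

The measure $\dd\omega$ has mass one, and $\|g\|_s=\|(1-\Delta)^{s/2}g\|_{L^2}$. We denote by $\mathcal M$ the set of nonnegative measures of mass $\rho$, with the weak topology. It is compact and metrized by $\|\cdot\|_{-n}$. Along a solution we write $J=J_f$, $r=|J|$ and $\Omega=\Omega_f$. The positive constants $C$ and $c_0$ never depend on the solution, whereas asymptotic statements as $t\to\infty$ may. The following is assumed throughout.

\begin{hypothesis}
The functions $\nu(r)/r\ge0$ and $\tau(r)>0$ are Lipschitz on $[0,\rho]$.
\end{hypothesis}

We use the existence theorem \cite[Theorem~1]{DFL} (see also \cite{FL}). Each $f_0\in\mathcal M$ generates a unique global solution, which belongs to $C^1((0,\infty);C^\infty(\Sp))$ and is positive for $t>0$. If $f_0\in H^s$, it is continuous in $H^s$ up to $t=0$, and $\|f(t)\|_{s+m}^2\le C(1+t^{-m})\|f_0\|_s^2$ for $m\in\mathbb N$. In particular $f(t)$ is bounded in every $H^s$ for $t\ge1$.

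\begin{lemma}\label{lem-dep}
Any two solutions satisfy $\|f(t)-\tilde f(t)\|_{-n}\le e^{Ct}\|f_0-\tilde f_0\|_{-n}$. If $\tilde f$ is an equilibrium, then for all $s,s'\in\R$,
\[
\|f(t)-\tilde f\|_s\le e^{Ct}\|f_0-\tilde f\|_s,\qquad \|f(1)-\tilde f\|_{s'}\le C\|f_0-\tilde f\|_s .
\]
\end{lemma}

\begin{proof}
Let $h=f-\tilde f$. Since $\tau(|J|)$ and $\nu(|J|)J/|J|$ are Lipschitz in $J$, and $|J_h|\le C\|h\|_s$, we have $\|\partial_th-\tau(r)\Delta h\|_{s-1}\le C(1+\|\tilde f\|_{s+1})\|h\|_s$. Hence
\[
\ddt\|h\|_s^2+c_0\|h\|_{s+1}^2\le C(1+\|\tilde f\|_{s+1}^2)\|h\|_s^2 .
\]
The norm $\|\tilde f\|_{s+1}$ is bounded if $s=-n$ or if $\tilde f$ is an equilibrium, which gives the first two estimates. In the latter case, integrating over a short interval provides a time at which $\|h\|_{s+1}\le C\|h(0)\|_s$. Iteration gives the third estimate.
\end{proof}

Let $\Gamma=\int(\omega\otimes\omega-\frac1nI)f\,\dd\omega$. Testing \eqref{model} against spherical harmonics of degree one and two gives
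\begin{equation}\label{moments}
\dot J=\Big[\frac{\nu(r)}r\Big(\frac{n-1}n\rho I-\Gamma\Big)-(n-1)\tau(r)I\Big]J,
\qquad |\dot\Gamma+2n\tau(r)\Gamma|\le Cr .
\end{equation}
Thus $J$ vanishes either identically or never. We set
\[
\rho_c=\frac n{k'(0)}\in(0,\infty],\qquad \lambda_+=(n-1)\tau(0)\Big(\frac\rho{\rho_c}-1\Big).
\]

\begin{lemma}\label{lem-exit}
Let $\rho>\rho_c$ and fix $\varepsilon_0>0$ small enough. If $0<r(0)<\varepsilon_0$, the first time $T$ at which $r=\varepsilon_0$ is finite, and $|\lambda_+T+\ln r(0)|\le C$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is bounded, the second relation in \eqref{moments} gives $\int_{t_1}^{t_2}|\Gamma|\le C+C\int_{t_1}^{t_2}r$. The first one then gives
\begin{equation}\label{logr}
\Big|\ln\frac{r(t_2)}{r(t_1)}-\lambda_+(t_2-t_1)\Big|\le C+C\int_{t_1}^{t_2}r .
\end{equation}
If $C\varepsilon_0\le\lambda_+/2$, it follows that $r(t_1)\le Ce^{-\lambda_+(t_2-t_1)/2}$ for $t_1\le t_2<T$. So $T<\infty$ and $\int_0^Tr\le C$. We conclude by applying \eqref{logr} on $[0,T]$.
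\end{proof}

\subsection{Equilibria and free energy}

For $K\in\R^n$, let $M_K=e^{K\cdot\omega}/Z(|K|)$, normalized to have mass one. For $\kappa\ge0$ we have $J_{M_{\kappa\Omega}}=c(\kappa)\Omega$, where $c=(\ln Z)'$ increases from $0$ to $1$ and $c(\kappa)=\kappa/n+O(\kappa^3)$. We put $K(J)=k(|J|)J/|J|$. In the time variable
\begin{equation}\label{time}
\sigma(t)=\int_0^t\tau(r(t'))\,\dd t',
\end{equation}
equation \eqref{model} becomes the same equation with $\tau=1$ and $\nu=k$, that is,
\begin{equation}\label{reduced}
\partial_tf=\nabla\cdot\Big(f\,\nabla\ln\frac f{M_{K(J)}}\Big).
\end{equation}
Unless stated otherwise, computations are made on \eqref{reduced}, while the theorems are stated for \eqref{model}.

The equilibria are the solutions of $f=\rho M_{K(J_f)}$. They are therefore indexed by the zeros of
\[
G(r)=\rho\,c(k(r))-r .
\]
To a zero $j\in[0,\rho)$ we associate $\kappa=k(j)$, the family $\mathcal E_j=\{\rho M_{\kappa\Omega},\ \Omega\in\Sp\}$, the $H^s$ distance $d_s$ to $\mathcal E_j$, and the basin $\mathcal B_j=\{f_0\in\mathcal M:\ r(t)\to j\}$. If $k$ is differentiable at $j$, we set
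\begin{equation}\label{theta}
\theta=\rho\,c'(\kappa)k'(j)=1+G'(j).
\end{equation}
In \cite{DFL}, where $j$ is regarded as a function of $\kappa$, the number $1-\theta$ is written $\frac c{j'}(\frac jc)'$.

Let $\Phi'=k$ and $H(f|g)=\int f\ln(f/g)$. The free energy $\mathcal F(f)=\int f\ln f-\Phi(|J_f|)$ satisfies
\[
\ddt\mathcal F=-\mathcal D,\qquad \mathcal D=\int f\,\Big|\nabla\ln\frac f{M_{K(J)}}\Big|^2 .
\]
We will use the two bounds
\begin{equation}\label{lsi}
\mathcal D\ge c_0H(f|\rho M_{K(J)}),\qquad |\dot J|^2\le\rho\,\mathcal D .
\end{equation}
The first is the logarithmic Sobolev inequality on $\Sp$, which is preserved by bounded perturbations of the potential \cite{HS}. The second follows from $\dot J=-\int f\nabla\ln(f/M_{K(J)})$.

For $r<\rho$, let $\bar k(r)=c^{-1}(r/\rho)$, so that $\rho M_{\bar k(r)\Omega}$ has the same first moment as $f$. Then
\begin{equation}\label{split}
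\mathcal F(f)=H(f|\rho M_{\bar k(r)\Omega})+W(r),\qquad
W(r)=\rho\ln\rho+r\bar k(r)-\rho\ln Z(\bar k(r))-\Phi(r).
\end{equation}
The derivative $W'=\bar k-k$ has the sign of $-G$.

\subsection{The moving frame}\label{sec-frame}

Fix a zero $j$ of $G$, and let $e$ be the last vector of the canonical basis. We write $\omega=(\omega',z)$, $M=M_{\kappa e}$, $\av g=\int gM\,\dd\omega$, $\|g\|^2=\av{g^2}$, and
\[
Lg=-\frac1M\nabla\cdot(M\nabla g),\qquad \zeta=z-c(\kappa),\qquad Pg=\frac{\av{\zeta g}}{\av{\zeta^2}}\,\zeta .
\]
Note that $\av{\zeta^2}=c'(\kappa)$. A function of $z$ alone is called \emph{zonal}. We denote by $\gamma$ the smallest positive eigenvalue of $L$ on zonal functions. Let $X=\{g\in L^2:\ \av g=0,\ \av{\omega'g}=0\}$, and let $\Pi$ be the orthogonal projection on $X$ in $L^2(M)$.

Suppose that $j>0$ and $J_{f_0}\ne0$. Define rotations $O(t)$ by $\dot O=(\dot\Omega\otimes\Omega-\Omega\otimes\dot\Omega)O$ and $O(0)e=\Omega(0)$, so that $O(t)e=\Omega(t)$. We write
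\[
f(t,O(t)\omega)=\rho M(\omega)\,(1+g(t,\omega)).
\]
Then $g(t)\in X$, and by \eqref{moments},
\begin{equation}\label{ra}
r=j+\rho\av{\zeta g},\qquad a:=O^T\dot\Omega=-\frac{\rho k(r)}r\av{z\,\omega'g}\in e^\perp .
\end{equation}
Substitution in \eqref{reduced} gives
\[
\partial_tg=-Lg+(k(r)-\kappa)\big[(1+g)Lz-\nabla z\cdot\nabla g\big]-\kappa(a\cdot\omega)(1+g)+\big(za-(a\cdot\omega)e\big)\cdot\nabla g .
\]
We apply $\Pi$, which fixes $\partial_tg$ and $Lz=L\zeta$ and annihilates $a\cdot\omega$. This yields
\begin{equation}\label{eqg}
\partial_tg=-\Pi Lg+(k(r)-\kappa)L\zeta+\Pi\Big[(k(r)-\kappa)T_0g+\sum_{i=1}^{n-1}a_iT_ig\Big].
\end{equation}
The $T_i$ are fixed linear differential operators of order one with smooth coefficients, and $T_0$ commutes with the isometries fixing $e$. When $k$ is differentiable at $j$, we have $k'(j)(r-j)\zeta=\theta Pg$, and \eqref{eqg} takes the form
\begin{gather}
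\partial_tg=-\mathcal Ag+N(g),\qquad \mathcal A=\Pi L(I-\theta P),\label{eqA}\\
N(g)=\big(k(r)-\kappa-k'(j)(r-j)\big)L\zeta+\Pi\Big[(k(r)-\kappa)T_0g+\sum_{i=1}^{n-1}a_iT_ig\Big].\label{defN}
\end{gather}

\section{Convergence, stability and optimal rates}\label{sec-main}

\subsection{Main results}

We call $\mathcal E_j$ \emph{stable} in $H^s$ if $\sup_td_s(f(t))\to0$ as $d_s(f_0)\to0$. We call it \emph{asymptotically stable} if, in addition, $f_0\in\mathcal B_j$ whenever $d_s(f_0)$ is small.

\begin{theorem}\label{thm-conv}
\begin{itemize}
\item[(i)] For every $f_0\in\mathcal M$, there are a zero $j$ of $G$ and $\Omega_\infty\in\Sp$ such that $f(t)$ converges to $f_\infty=\rho M_{\kappa\Omega_\infty}$ in every $H^s$. If $j>0$, then $|\Omega(t)-\Omega_\infty|=O(e^{-\tau(j)\gamma t})$.
\item[(ii)] For any $s\in\R$, the family $\mathcal E_j$ is asymptotically stable in $H^s$ if and only if $(r-j)G(r)<0$ for all $r\ne j$ near $j$. If $j$ is an isolated zero and this condition fails, $\mathcal E_j$ is unstable.
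\item[(iii)] If $k$ is of class $C^1$ and $G'(j)>0$, then $\mathcal B_j$ is meagre in $\mathcal M$.
\end{itemize}
\end{theorem}

The next hypothesis holds, with $\alpha=1$, under the assumptions of \cite[Theorem~2]{DFL}.

\begin{hypothesis}\label{hyp-stable}
The zero $j$ is positive, $k(r)=\kappa+k'(j)(r-j)+O(|r-j|^{1+\alpha})$ for some $\alpha\in(0,1]$, and $0\le\theta<1$.
\end{hypothesis}

Under this hypothesis we define
\begin{equation}\label{defmu}
\lambda=\tau(j)\mu,\qquad
\mu=\min_{\substack{h=h(z)\ne0\\ \av h=0}}\ \frac{\av{(1-z^2)h'^2}}{\|h\|^2+\frac\theta{1-\theta}\|Ph\|^2}.
\end{equation}
Proposition~\ref{prop-spec} gives a scalar equation for $\mu$ and compares $\lambda$ with the rate in \eqref{old}.

\begin{theorem}\label{thm-rate}
Assume Hypothesis~\ref{hyp-stable}, and let $s\in\R$.
\begin{itemize}
\item[(i)] There are $\delta,C>0$ such that, if $f_0\in\mathcal M$ and $d_s(f_0)<\delta$, then $f_0\in\mathcal B_j$ and
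\begin{equation}\label{local}
\|f(t)-f_\infty\|_s\le C\,d_s(f_0)\,e^{-\lambda t}\qquad(t\ge0).
\end{equation}
The basin $\mathcal B_j$ is open in $\mathcal M$. For each compact set $\mathcal K\subset\mathcal B_j$, estimate \eqref{local} holds for all $f_0\in\mathcal K\cap H^s$, with $C$ depending on $\mathcal K$.
\item[(ii)] Suppose that $\rho>\rho_c$ and that $j$ is the only positive zero of $G$. Then every $f_0\in\mathcal M\cap H^s$ with $J_{f_0}\ne0$ belongs to $\mathcal B_j$, and
\begin{equation}\label{global}
\|f(t)-f_\infty\|_s\le C\,|J_{f_0}|^{-\lambda/\lambda_+}\,d_s(f_0)\,e^{-\lambda t}\qquad(t\ge0).
\end{equation}
The number $\lambda/\lambda_+$ cannot be replaced by a smaller one.
\item[(iii)] There are a smooth function $\varphi\not\equiv0$ on $[-1,1]$ and $\lambda'>\lambda$ such that, for every $f_0\in\mathcal B_j$ and some $A(f_0)\in\R$,
\begin{equation}\label{profile}
f(t)=f_\infty\big(1+A(f_0)\,e^{-\lambda t}\varphi(\omega\cdot\Omega_\infty)\big)+O(e^{-\lambda't})\quad\text{in }H^s .
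\end{equation}
There are smooth data arbitrarily close to $\mathcal E_j$ with $A(f_0)\ne0$, so $\lambda$ is optimal. If $k$ is of class $C^1$, the set $\{A=0\}$ is meagre.
\end{itemize}
\end{theorem}

The last theorem covers the borderline case $\theta=1$, including $j=0$.

\begin{theorem}\label{thm-deg}
Suppose that $G(j)=G'(j)=0$ and that $k$ is of class $C^1$ near $j$. Let $f_0\in\mathcal B_j$. Then either $f(t)\to f_\infty$ exponentially fast, or, as $t\to\infty$,
\begin{equation}\label{slow}
\dot r=\big(\tau(j)\,\mathfrak m+o(1)\big)G(r)\ne0,\qquad
\mathfrak m=\frac{\av{\zeta^2}}{\av{\zeta L^{-1}\zeta}},
\end{equation}
and $\|f(t)-f_\infty\|_s$ is comparable to $|r(t)-j|$ for every $s$. The second alternative occurs whenever $j=0$ and $J_{f_0}\ne0$, and then $\mathfrak m=n-1$. If $j>0$ and $\mathcal E_j$ is asymptotically stable, it occurs for all von Mises--Fisher data outside $\mathcal E_j$ and close enough to it.
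\end{theorem}

\subsection{The linearized operator}

Let $\kappa>0$. We denote by $\gamma^\perp$ the minimum of $\|\nabla g\|^2/\|g\|^2$ over the nonzero $g\in X$ which are orthogonal to all zonal functions. The following lemma is the key to the identification of the rate. Its proof is deferred to Appendix~\ref{app}.

\begin{lemma}\label{lem-sectors}
For all $n\ge2$ and $\kappa>0$, we have $\gamma^\perp>\gamma$. Moreover,
\begin{equation}\label{gammabounds}
-\frac{n^2}4-2\le\gamma-\min(2,n-1)\,\kappa\le n-1,\qquad \Lambda_\kappa\le\kappa+n-1 .
\end{equation}
\end{lemma}

Put $(g,h)_\theta=\av{g\,(I-\theta P)h}$. For smooth $g,h\in X$ and any $\theta$,
\begin{equation}\label{form}
(\mathcal Ag,h)_\theta=\av{\nabla(I-\theta P)g\cdot\nabla(I-\theta P)h}.
\end{equation}
If $\theta<1$, then $(\cdot,\cdot)_\theta$ is an inner product on $X$, for which $\mathcal A$ is self-adjoint and positive, with compact resolvent.

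\begin{proposition}\label{prop-spec}
Let $0\le\theta<1$. The smallest eigenvalue of $\mathcal A$ is $\mu$. It is simple, and its eigenfunction is zonal. If $\theta=0$, then $\mu=\gamma\ge\Lambda_\kappa$. If $\theta>0$, then
\begin{equation}\label{compare}
(1-\theta)\Lambda_\kappa\le(1-\theta)\gamma<\mu<\gamma,
\end{equation}
and $\mu$ is the unique root in $(0,\gamma)$ of
\begin{equation}\label{secular}
\theta\,\av{\zeta\,L(L-\mu)^{-1}\zeta}=\av{\zeta^2},
\end{equation}
where $L$ acts on zonal functions.
\end{proposition}

\begin{proof}
The operator $\mathcal A$ preserves the zonal subspace of $X$ and its orthogonal complement. On the complement $P=0$, so the spectrum starts at $\gamma^\perp$. On the zonal subspace, \eqref{form} and the substitution $h=(I-\theta P)g$ show that it starts at $\mu$. By \eqref{defmu} and Lemma~\ref{lem-sectors}, $\mu\le\gamma<\gamma^\perp$.

Every minimizer $h$ in \eqref{defmu} is monotone. Indeed, let $\tilde h'=|h'|$ and $\av{\tilde h}=0$. The numerator is unchanged, while $|\tilde h(z)-\tilde h(y)|\ge|h(z)-h(y)|$ for all $y,z$. Writing variances and covariances as double integrals, we get $|\av{\zeta\tilde h}|\ge|\av{\zeta h}|$, and $\|\tilde h\|>\|h\|$ if $h'$ changes sign. Consequently $\av{\zeta h}\ne0$ for every minimizer, and $\mu$ is simple.

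Let $\theta>0$. The case $\theta=0$ of the above shows that the zonal eigenfunction for $\gamma$ is not orthogonal to $\zeta$. Using it in \eqref{defmu} gives $\mu<\gamma$. Since $\|Ph\|\le\|h\|$, we have $\mu\ge(1-\theta)\gamma$. Equality would force $L\zeta=\gamma\zeta$, whereas $L\zeta=(n-1)z-\kappa(1-z^2)$. Finally, the zonal equation $\mathcal Ag=\mu g$ reads $g=\theta L(L-\mu)^{-1}Pg$. Pairing it with $\zeta$ gives \eqref{secular}, whose left-hand side is increasing on $(0,\gamma)$.
\end{proof}

\begin{remark}
By \eqref{gammabounds} and \eqref{compare}, the ratio of $\lambda$ to the rate in \eqref{old} is at least $\gamma/\Lambda_\kappa$, which is at least $2-O(1/\kappa)$ when $n\ge3$. If $k$ is linear, then $\theta=\kappa c'/c=O(1/\kappa)$ as $\kappa\to\infty$, and so $\mu=\min(2,n-1)\kappa+O(1)$.
\end{remark}

\subsection{Convergence to a single equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm-conv}(i)]
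The free energy decreases to a finite limit $\mathcal F_\infty$. By \eqref{lsi} and Pinsker's inequality, $\|f-\rho M_{K(J)}\|_{L^1}^2$ is integrable on $[1,\infty)$. It is also Lipschitz in time there, so it tends to zero. By interpolation,
\begin{equation}\label{lasalle}
f-\rho M_{K(J)}\to0\quad\text{in every }H^s .
\end{equation}
The limit points of $r(t)$ therefore form an interval $[r_-,r_+]$ on which $G=0$ and $W=\mathcal F_\infty$.

Suppose that $r_-<r_+$. Then $f$ never becomes stationary, so $E=\mathcal F-\mathcal F_\infty$ stays positive. Whenever $r(t)\in[r_-,r_+]$, we have $\bar k(r)=k(r)$, and \eqref{split} gives $E=H(f|\rho M_{K(J)})\le\mathcal D/c_0$. At such times,
\[
|\dot r|\le\sqrt{\rho\mathcal D}\le C\frac{\mathcal D}{\sqrt E}=-2C\ddt\sqrt E .
\]
A crossing of the middle third of $[r_-,r_+]$ after time $T$ thus requires $r_+-r_-\le C\sqrt{E(T)}$. This fails for large $T$, although such crossings occur at arbitrarily large times. Hence $r(t)$ tends to a zero $j$ of $G$. If $j=0$, \eqref{lasalle} completes the proof.

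Let $j>0$. In the moving frame, \eqref{lasalle} says that $g\to0$ in every $H^s$. Let $g^\perp\in X$ be the component of $g$ orthogonal to zonal functions. By \eqref{ra}, $|a|\le C\|g^\perp\|$. Testing \eqref{eqg} against $g^\perp$ gives
\begin{align*}
\frac12\ddt\|g^\perp\|^2&=-\|\nabla g^\perp\|^2+(k(r)-\kappa)\av{g^\perp T_0g^\perp}+\sum_ia_i\av{g^\perp T_ig}\\
&\le-(\gamma^\perp-o(1))\|g^\perp\|^2 .
\end{align*}
So $|\dot\Omega|=|a|$ decays at every exponential rate below $\gamma^\perp$. Since $\gamma^\perp>\gamma$ and $\sigma(t)\sim\tau(j)t$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}(ii)]
Assume the sign condition for $0<|r-j|\le\varepsilon$. On this interval, $W$ is strictly monotone on each side of its minimum $j$. As $d_s(f_0)\to0$, Lemma~\ref{lem-dep} shows that $\sup_{t\le2}d_s(f(t))\to0$ and $\mathcal F(f(1))\to W(j)$. For $t\ge1$,
\[
H(f|\rho M_{\bar k(r)\Omega})+W(r)\le\mathcal F(f(1)).
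\]
Hence, for $d_s(f_0)$ small, $|r-j|$ cannot reach $\varepsilon$, and $f_0\in\mathcal B_j$ by (i). Moreover, $r-j$ and the relative entropy tend to zero with $d_s(f_0)$, uniformly in $t\ge1$. By Pinsker's inequality so does $d_{-n}(f(t))$, and by Lemma~\ref{lem-dep} so does $d_s(f(t+1))$.

Conversely, if $j$ is not isolated, other equilibria accumulate on $\mathcal E_j$, which excludes asymptotic stability. If $j$ is isolated and the condition fails, then $W(r)<W(j)$ on one side of $j$. The corresponding data $\rho M_{\bar k(r)e}$ approach $\mathcal E_j$ as $r\to j$ and have free energy below $W(j)$. Their limits belong to other families, which lie at a fixed distance from $\mathcal E_j$.
\end{proof}

\subsection{Local and global estimates at the optimal rate}

We prove here Theorem~\ref{thm-rate}, except for its last assertion. The nonlinearity in \eqref{eqA} loses only one derivative, and its coefficients are moments of $g$. This allows a single energy estimate, valid for every $s$. We then extend it to the basin by compactness and by Lemma~\ref{lem-exit}.

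\medskip\noindent\emph{Step 1: the local estimate.}
Let $|g|_s^2=(\mathcal A^sg,g)_\theta$. On smooth elements of $X$, this norm is equivalent to $\|g\|_s$. Indeed, $\mathcal A-L$ is a smoothing operator of finite rank. So the equivalence follows from elliptic regularity for $s\in2\mathbb N$, and from interpolation for $s\ge0$. It extends to $s<0$ by duality, because $\Pi$, $(I-\theta P)^{\pm1}$ and multiplication by $M^{\pm1}$ are bounded on each $H^s$.

By \eqref{ra}, $|r-j|+|a|\le C|g|_s$. As long as $y=|g|_s$ is small, \eqref{defN} therefore gives
\begin{equation}\label{estN}
|N(g)|_{s-1}\le Cy^{1+\alpha}.
\end{equation}
Since $|g|_{s+1}^2\ge\mu y^2$, we obtain
\[
\frac12\ddt y^2\le-|g|_{s+1}^2+Cy^{1+\alpha}|g|_{s+1}\le-(1-Cy^\alpha)|g|_{s+1}^2\le-\mu(1-Cy^\alpha)y^2 .
\]
If $y(0)$ is small, this first gives $y\le y(0)e^{-\mu t/2}$. Then $\int_0^\infty y^\alpha\le C$, and the same inequality gives $y\le Cy(0)e^{-\mu t}$. Integrating $|\dot\Omega|=|a|\le Cy$ bounds $|\Omega-\Omega_\infty|$ in the same way. Hence $\|f(t)-f_\infty\|_s\le Cy(0)e^{-\mu t}$.

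If $d_s(f_0)$ is attained at $\rho M_{\kappa\Omega_*}$, then $|\Omega_{f_0}-\Omega_*|\le2|J_{f_0}-j\Omega_*|/j\le Cd_s(f_0)$. So $y(0)\le Cd_s(f_0)$. Finally, in the original time, $|\tau(r)-\tau(j)|\le Ce^{-c_0t}$. Thus
\begin{equation}\label{shift}
\sigma(t)=\tau(j)t+\sigma_\infty+O(e^{-c_0t}),\qquad |\sigma(t)-\tau(j)t|\le C,
\end{equation}
and \eqref{local} follows for $d_s(f_0)<\delta$. We write $\delta=\delta_s$.

\medskip\noindent\emph{Step 2: compact subsets of the basin.}
In this step and the next we use the original time. By Theorem~\ref{thm-conv}(i) and Step~1, $\mathcal B_j$ is the union over $T$ of the sets $\{f_0:\ d_{-n}(f(T))<\delta_{-n}\}$. These sets are open by Lemma~\ref{lem-dep}, and finitely many of them cover $\mathcal K$. Since $\mathcal M$ is bounded in $H^{-n}$, there is $B=B(\mathcal K)\ge1$ such that
\begin{equation}\label{weak}
\|f(t)-f_\infty\|_{-n}\le Be^{-\lambda t}\qquad(t\ge0).
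\end{equation}
Any bound of the form \eqref{weak} with $B\ge1$ implies \eqref{local} with constant $CB$. To see this, we may assume $d_s(f_0)\ge\delta_s$, by Step~1. Lemma~\ref{lem-dep} gives $\|f(t)-f_\infty\|_s\le CBe^{-\lambda t}$ for $t\ge1$. For $t\le1$, it gives $\|f(t)-f_\infty\|_s\le C(d_s(f_0)+1)\le Cd_s(f_0)$. This proves (i).

\medskip\noindent\emph{Step 3: the global estimate.}
Under the assumptions of (ii), Lemma~\ref{lem-exit} and Theorem~\ref{thm-conv}(i) give $\mathcal B_j=\{J_{f_0}\ne0\}$. Take $\varepsilon_0<j/2$ in Lemma~\ref{lem-exit}. Step~2 applies to the compact set $\{|J_{f_0}|\ge\varepsilon_0\}$. Any other solution with $J_{f_0}\ne0$ enters this set at a time $T$ for which $e^{\lambda T}$ is comparable to $|J_{f_0}|^{-\lambda/\lambda_+}$. So \eqref{weak} holds with $B=Ce^{\lambda T}$, which proves \eqref{global}.

For the data $f_0=\rho+nr_0z$ with $r_0\to0^+$, the quantity $d_s(f_0)$ stays bounded, while $\|f(T)-f_\infty\|_s\ge c_0(j-\varepsilon_0)$. The prefactor in \eqref{global} must then be at least $c_0e^{\lambda T}$, which is of order $r_0^{-\lambda/\lambda_+}$. This proves (ii).

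\medskip\noindent\emph{Step 4: the asymptotic profile.}
Let $\varphi$ be the eigenfunction of $\mathcal A$ for $\mu$, with $|\varphi|_0=1$, and let $\mu_2>\mu$ be the next eigenvalue. Fix $\mu'$ with $\mu<\mu'<\min(\mu_2,(1+\alpha)\mu)$. After a time shift, we may assume that Step~1 applies. Write $g=p\varphi+g_1$ with $(g_1,\varphi)_\theta=0$. By \eqref{estN},
\[
|\dot p+\mu p|\le Cy^{1+\alpha},\qquad \ddt|g_1|_{s-1}\le-\mu_2|g_1|_{s-1}+Cy^{1+\alpha}.
\]
Consequently $p=Ae^{-\mu t}+O(e^{-\mu't})$, with $|A-p(0)|\le Cy(0)^{1+\alpha}$, and $|g_1|_{s-1}=O(e^{-\mu't})$. Since $\varphi$ is zonal, $|a|\le C|g_1|_{s-1}$, and so $\Omega-\Omega_\infty=O(e^{-\mu't})$. As $s$ is arbitrary, \eqref{profile} follows. The time change \eqref{shift} only multiplies $A$ by a positive number. Finally, for $f_0=\rho M(1+\varepsilon\varphi)$ with $\varepsilon>0$ small, $A=\varepsilon+O(\varepsilon^{1+\alpha})\ne0$. \qed

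\subsection{Generic solutions}

We now prove together Theorem~\ref{thm-conv}(iii) and the last assertion of Theorem~\ref{thm-rate}(iii). Here $k$ is of class $C^1$. If $j=0$ and $G'(0)>0$, Lemma~\ref{lem-exit} gives $\mathcal B_0=\{J_{f_0}=0\}$, which is nowhere dense. So let $j>0$. We define a quadratic form $q$ on $X$, a number $\eta$ and a zonal function $\psi$ as follows:
\begin{itemize}
\item if $\theta>1$, we take $q(h)=(h,h)_\theta$, $\eta=0$ and $\psi=\zeta$;
\item under Hypothesis~\ref{hyp-stable}, we take $q(p\varphi+h_1)=|h_1|_0^2-p^2$ for $(h_1,\varphi)_\theta=0$, together with $\eta\in(\mu,\mu')$ and $\psi=\varphi$.
\end{itemize}
In both cases $q(\psi)<0$, and the associated bilinear form satisfies
\begin{equation}\label{cone}
q(\mathcal Ah,h)-\eta\,q(h)\ge c_0\|h\|_1^2 .
\end{equation}
In the first case this follows from \eqref{form} and the invertibility of $I-\theta P$. In the second it follows from $\mu<\eta<\mu_2$. The set in question, $\mathcal B_j$ or $\{A=0\}$, is contained in the union of the closed sets
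\[
Z_T=\{f_0:\ d_{-n}(f(t))\le\varepsilon e^{-\eta t}\text{ for all }t\ge T-1\},\qquad T=1,2,\dots
\]
It suffices to show that $Z_T$ has empty interior when $\varepsilon$ is small.

\medskip\noindent\emph{A constraint on pairs of data in $Z_T$.}
Let $g$ and $\tilde g$ correspond to two data in $Z_T$, with any choice of frames at time $T$, and let $h=\tilde g-g$. By Lemma~\ref{lem-dep}, $\|g\|+\|\tilde g\|\le C\varepsilon e^{-\eta t}$ for $t\ge T$. By \eqref{defN}, the Lipschitz constant of $N:L^2\to H^{-1}$ on the ball of radius $C\varepsilon$ tends to zero with $\varepsilon$. So by \eqref{cone}, the bounded function $E=e^{2\eta t}q(h)$ satisfies $\dot E\le-c_0|E|$. If $E(T)$ were negative, $E$ would tend to $-\infty$. Therefore
\begin{equation}\label{positive}
q(\tilde g(T)-g(T))\ge0 .
\end{equation}

\medskip\noindent\emph{The linearized flow has dense range.}
Suppose that $Z_T$ has an interior point $f_0$. We may take $f_0$ smooth and positive and, after a rotation, $\Omega(T)=e$. The nonlinearity of \eqref{reduced} is $C^1$ from $L^2$ to $H^{-1}$ near this solution. So the map $f_0\mapsto f(T)$ is differentiable in $L^2$, and its derivative $U$ is the solution operator of the linearized equation \cite[\S3.4]{Henry}. The adjoint equation is
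\[
-\partial_tv=\Delta v+K(J)\cdot\nabla v+\omega\cdot DK(J)^T\!\int f\,\nabla v .
\]
If $v(T)$ is orthogonal to $U\phi$ for all smooth $\phi$ of mean zero, then $v(0)$ is constant. Constants solve the adjoint equation. We apply backward uniqueness \cite{BT} to $u(t)=v(T-t)-v(0)$: a solution of $\|\partial_tu-\Delta u\|_0\le C\|u\|_1$ which vanishes at the final time vanishes identically. Thus $v(T)$ is constant, and the functions $U\phi$ are dense among $L^2$ functions of mean zero.

\medskip\noindent\emph{Conclusion.}
Given $\varepsilon_1>0$, choose such a $\phi$ with $\|U\phi-\rho M\psi\|_0\le\varepsilon_1$. For $b>0$ small, $\tilde f_0=f_0+b\phi$ belongs to $Z_T$, and
\[
\|\tilde f(T)-f(T)-b\rho M\psi\|_0\le2\varepsilon_1b .
\]
Since $\psi$ is zonal, $|\Omega_{\tilde f(T)}-e|\le C\varepsilon_1b$. We may thus take $O(T)=I$ and $|\tilde O(T)-I|\le C\varepsilon_1b$. As $\tilde f(T)$ is bounded in $H^1$, this gives $\|\tilde g(T)-g(T)-b\psi\|\le C\varepsilon_1b$. For $\varepsilon_1$ small, this contradicts \eqref{positive}, because $q(\psi)<0$. \qed

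\subsection{Local analysis about degenerate equilibria}

\begin{proof}[Proof of Theorem~\ref{thm-deg}]
We use a dichotomy between neutral and stable modes, of the kind found in \cite{MZ}. We work in a fixed frame in which $J\to je$. Let
\[
\varpi=\omega-\av\omega,\qquad \Sigma=\av{\varpi\otimes\varpi},\qquad S=\av{\varpi\otimes L^{-1}\varpi}.
\]
Both matrices are diagonal and positive. We have $\Sigma=\mathrm{diag}(c/\kappa,\dots,c/\kappa,c')$ if $j>0$, and $\Sigma=I/n=(n-1)S$ if $j=0$. The map $K$ is $C^1$ near $je$, and $G(j)=G'(j)=0$ gives $\rho\,DK(je)=\Sigma^{-1}$.

Write $f=\rho M_{K(J)}+Mh$, so that $\av h=0$. If $h$ vanishes at some time, the solution is stationary from then on. We exclude this case. In the next three displays, the errors are measured in $H^{-1}$, and $o(\cdot)$ is uniform as $J\to je$. Equation \eqref{reduced} gives
\begin{equation}\label{Jdot}
\partial_tf=-MLh+o(\|h\|),\qquad \dot J=-\av{\varpi Lh}+o(\|h\|).
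\end{equation}
Since $\partial_t(\rho M_{K(J)})=M\varpi\cdot\Sigma^{-1}\dot J+o(|\dot J|)$, we get
\[
\partial_th=-Lh+\varpi\cdot\Sigma^{-1}\av{\varpi Lh}+o(\|h\|).
\]
Decompose $h=\xi\cdot L^{-1}\varpi+h_1$, with $\xi\in\R^n$ and $\av{\varpi h_1}=0$. Testing against $\varpi$ and against $h_1$, and using the Poincar\'e inequality, we find
\begin{equation}\label{modes}
|\dot\xi|=o(\|h\|),\qquad \ddt\|h_1\|^2\le-c_0\|h_1\|^2+o(\|h\|^2).
\end{equation}
The ratio $R=\|h_1\|^2/(|\xi|^2+\|h_1\|^2)$ then satisfies $\dot R\le-c_0R(1-R)+o(1)$. It therefore tends either to $1$ or to $0$.

If $R\to1$, then $h$ decays exponentially by \eqref{modes}. So do $\dot J$ and $f-f_\infty$.

If $R\to0$, then $\xi\ne0$ for large $t$, and \eqref{Jdot} gives $\dot J=-\Sigma\xi+o(|\xi|)$. Moreover $S\xi=\av{\varpi h}=-G(r)\Omega$. Hence $G(r)\ne0$ and
\[
\dot J=G(r)\big(\Sigma S^{-1}\Omega+o(1)\big)=G(r)\big(\mathfrak m\,\Omega+o(1)\big),
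\]
where we used $\Omega\to e$ if $j>0$. This proves \eqref{slow}. It also shows that $r$ is eventually monotone with $|\dot J|\le2|\dot r|$, so that $|J-je|\le2|r-j|$. Since $\|h\|\le C|G(r)|\le C|r-j|$, we obtain $\|f-f_\infty\|_0\le C|r-j|$. This extends to every $H^s$ by Lemma~\ref{lem-dep}, because $|\dot r|\le C|r-j|$. The reverse inequality is immediate.

If $j=0$ and $J_{f_0}\ne0$, then $\rho=\rho_c$ and \eqref{moments} gives $\ddt\ln r\to0$, which excludes exponential decay. Finally, let $\mathcal E_j$ be asymptotically stable, with $j>0$, and let $f_0=\rho M_{\bar k(r_0)e}$ with $r_0\ne j$ close to $j$. By symmetry and stability, $J$ remains uniformly close to $je$. Initially,
\[
\|h\|\le C|\bar k(r_0)-k(r_0)|\le C|G(r_0)|\le C|\xi| .
\]
So $R(0)\le R_0$ for some $R_0\in(0,1)$ independent of $r_0$. The differential inequality keeps $R$ below $R_0$, and hence $R\to0$.
\end{proof}

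\section{Application to phase transitions}\label{sec-phase}

\subsection{Second order transitions}

Assume, as in \cite[\S4.2]{DFL}, that $k$ is increasing with Lipschitz derivative, and that $r/c(k(r))$ has positive derivative for $r>0$. For $\rho>\rho_c$, the function $G$ has a single positive zero $j$, with $\theta<1$. Thus \eqref{global} and \eqref{profile} hold throughout the ordered phase. At the threshold, the decay exponent equals the critical exponent of the transition.

\begin{proposition}
Suppose that $j/\rho\sim\alpha_0(\rho-\rho_c)^\beta$ as $\rho\downarrow\rho_c$, with $\alpha_0,\beta>0$. If $\rho=\rho_c$ and $J_{f_0}\ne0$, then
\[
\frac{|J_{f(t)}|}{\rho_c}\sim\alpha_0\Big(\frac{\beta\rho_c}{(n-1)\tau(0)\,t}\Big)^\beta\qquad(t\to\infty),
\]
and $\|f(t)-\rho_c\|_s$ is of exact order $t^{-\beta}$ for every $s$.
\end{proposition}

\begin{proof}
Put $u=r/(\alpha_0\rho_c)$. The assumption says that $r/c(k(r))-\rho_c\sim u^{1/\beta}$ as $r\to0$. At $\rho=\rho_c$, the only zero of $G$ is $0$, and $G(r)\sim-r\,u^{1/\beta}/\rho_c$. By Theorem~\ref{thm-deg}, $\ddt u^{-1/\beta}\to(n-1)\tau(0)/(\beta\rho_c)$.
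\end{proof}

\subsection{The ends of the hysteresis loop}

Consider the example $k(r)=r+r^2$ of \cite[\S4.3]{DFL}, with thresholds $\rho_c=n$ and $\rho_*=\min_{r>0}r/c(k(r))<n$. Two stability questions are left open there, and Theorem~\ref{thm-conv}(ii) answers both. The zeros of $G$ are isolated, since $G$ is analytic.
\begin{itemize}
\item[(i)] If $\rho=n$, then $G(r)=r^2+O(r^3)$. The uniform distribution is unstable.
\item[(ii)] If $\rho=\rho_*$, then $G\le0$, so $G<0$ just to the left of a positive zero. The von Mises--Fisher equilibria are unstable.
\end{itemize}
When all the zeros of $G$ are simple, the basins of the stable families are open and the others are meagre. An open dense set of initial measures is then attracted to stable equilibria.

\section{Conclusion}\label{sec-concl}

Every solution of the space-homogeneous model converges, and the sign of $G$ decides which limits are asymptotically stable. When $k$ is nondecreasing and regular, relaxation to a non-degenerate stable ordered state is governed by one axisymmetric mode, whose rate is given by \eqref{defmu} and is attained generically. At a degenerate state, relaxation is either exponential or governed by the scalar law \eqref{slow}. We have not considered perturbations which depend on the space variable. For these, see \cite{BF} and the references therein.

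\appendix
\section{Appendix: comparison of the symmetry sectors}\label{app}

We prove Lemma~\ref{lem-sectors}. If $Y$ is a homogeneous harmonic polynomial of degree $m$ in $\omega'$, then $L(Yu(z))=Y\,L_mu$, where
\begin{align*}
L_mu&=-(1-z^2)u''+\big[(n-1+2m)z-\kappa(1-z^2)\big]u'+m(m+n-2+\kappa z)u\\
&=-\frac{(w_{m+1}u')'}{w_m}+m(m+n-2+\kappa z)u,\qquad w_m=(1-z^2)^{m+\frac{n-3}2}e^{\kappa z}.
\end{align*}
The operator $\Pi L$ preserves each of these sectors. Those with $m\ge2$ exist only if $n\ge3$, and they lie in $X$. Their lowest eigenvalue increases with $m$, since the angular part of the Dirichlet form is $m(m+n-3)/(1-z^2)$. For $m=1$, membership in $X$ means $\int uw_1=0$. It thus suffices to treat $m=2$, and $m=1$ under this constraint.

The eigenfunctions of $\Pi L$ are real analytic on $\Sp$, by elliptic regularity. Restricting them to a meridian and using parity at the poles, we see that the profiles $u$ are analytic on the closed interval $[-1,1]$.

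\subsection{The zonal sector}

Differentiation gives $(L_0U)'=\tilde LU'$, where $\tilde L=L_1+\kappa z$. For smooth $v=U'$, it follows that
\begin{equation}\label{rayleigh}
\int v\,\tilde Lv\,w_1=\int(L_0U)^2w_0\ge\gamma\int U\,L_0U\,w_0=\gamma\int v^2w_1 .
\end{equation}
In particular, for smooth $v$ and $\ell\in\R$,
\begin{equation}\label{sub}
v\ge0,\quad v\not\equiv0,\quad \tilde Lv\le\ell v\quad\Longrightarrow\quad\gamma\le\ell .
\end{equation}
The choices $v=1$ and $v=e^{-\kappa z}$ give $\tilde Lv/v=n-1+2\kappa z$ and $\tilde Lv/v=(n-1)(1-\kappa z)$. This proves the upper bound on $\gamma$ in \eqref{gammabounds}.

By \eqref{rayleigh}, $\gamma$ is the lowest eigenvalue of $\tilde L$, so it has a nonnegative eigenfunction. Pairing with it shows that $\gamma\ge\min(\tilde L\phi/\phi)$ for any smooth $\phi>0$. For $\phi=e^{\kappa(1-z)^2/4}$, writing $b=\kappa(1-z^2)$, we compute
\[
\frac{\tilde L\phi}\phi=\frac{b^2}4-\frac{n+2}2\,b+\frac\kappa2\big(n+1+(3-n)z\big)+n-1\ge\min(2,n-1)\kappa-\frac{n^2}4-2 .
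\]
Finally, $L\omega_1=(n-1+\kappa z)\omega_1$ gives $\Lambda_\kappa\le\kappa+n-1$. This proves \eqref{gammabounds}.

\subsection{The sector $m=2$}

Let $n\ge3$, and let $u\ge0$ be an eigenfunction of $L_2$ for its lowest eigenvalue $\ell$. The function $w_3u'$ vanishes at $\pm1$. Its derivative $(2n+2\kappa z-\ell)uw_2$ can only change sign from negative to positive. Hence $u'\le0$.

Next let $\phi=(1+z)^{-2}$. Then $L_2\phi=V\phi$, where $V=2\kappa+\frac{2n-6}{1+z}$ is nonincreasing. The Wronskian
\[
F=w_3(\phi u'-\phi'u)=(1-z)^{\frac{n+3}2}(1+z)^{\frac{n-3}2}e^{\kappa z}\big((1+z)u'+2u\big)
\]
satisfies $F(-1)\ge0$, $F(1)=0$ and $F'=(V-\ell)\phi uw_2$. Since $F'$ can only change sign from positive to negative, $F\ge0$.

We have shown that $-2u/(1+z)\le u'\le0$, which implies $zu'\ge-u$ on $[-1,1]$. Therefore
\[
\tilde Lu=L_2u-2zu'-(n+1)u\le(\ell-n+1)u,
\]
and \eqref{sub} gives $\ell\ge\gamma+n-1$.

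\subsection{The constrained sector $m=1$}

We expand in powers of $x=(1-z)/2\in[0,1]$. In this basis the operators are tridiagonal, as in the moment duality for the Wright--Fisher diffusion with selection \cite{KN}:
\begin{align*}
\tilde Lx^{i-1}&=-(i-1)\big(i+\tfrac{n-3}2\big)x^{i-2}+D_ix^{i-1}-2\kappa(i+1)x^i, & D_i&=i(i+n-2+2\kappa),\\
L_1x^i&=-i\big(i+\tfrac{n-1}2\big)x^{i-1}+\hat D_ix^i-2\kappa(i+1)x^{i+1}, & \hat D_i&=D_i+2i+n-1+\kappa .
\end{align*}
We restrict both matrices to the indices $i\ge1$ and symmetrize them by positive diagonal conjugations. This gives the quadratic forms
\[
q(y)=\sum_{i\ge1}\big(D_iy_i^2-2B_iy_iy_{i+1}\big),\qquad
\hat q(y)=\sum_{i\ge1}\big(\hat D_iy_i^2-2\hat B_iy_iy_{i+1}\big),
\]
where
\[
B_i=\sqrt{\kappa\,i(i+1)(2i+n-1)},\qquad \hat B_i=(i+1)\sqrt{\kappa(2i+n+1)} .
\]
We claim that every nonzero rapidly decreasing sequence $y$ satisfies
\begin{equation}\label{forms}
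\hat q(y)>q(y)\ge\gamma\sum_{i\ge1}y_i^2 .
\end{equation}

For the second inequality, let $\ell_N$ be the lowest eigenvalue of $q$ restricted to the indices $1,\dots,N$. By the Perron--Frobenius theorem, it has a positive eigenvector. This provides a polynomial $v=\sum_{i=1}^Nv_ix^{i-1}$ with positive coefficients such that
\[
\tilde Lv=\ell_Nv-2\kappa(N+1)v_Nx^N\le\ell_Nv .
\]
By \eqref{sub}, $\ell_N\ge\gamma$, and we let $N\to\infty$.

For the first inequality, note that $i(2i+n+1)\le(i+1)(2i+n-1)$. This gives $0\le\hat B_i-B_i\le\sqrt{\kappa(2i+n+1)}$, and therefore
\[
2(\hat B_i-B_i)|y_iy_{i+1}|\le\kappa y_i^2+(2i+n+1)y_{i+1}^2 .
\]
We sum from the first index $i_0$ with $y_{i_0}\ne0$, and use $\hat D_i-D_i=\kappa+2i+n-1$. The result is $\hat q(y)-q(y)\ge(2i_0+n-1)y_{i_0}^2>0$, which proves \eqref{forms}.

Now let $u\not\equiv0$ be the profile of an eigenfunction of $\Pi L$ in this sector, with eigenvalue $\ell$. It satisfies
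\[
L_1u=\ell u+\text{constant},\qquad \int uw_1=0 .
\]
The only finite singular points of this differential equation are $\pm1$, and $u$ is analytic near $[-1,1]$. Continuation along rays shows that $u$ is entire. For complex $|z|\ge2$, the equation gives $|u''|\le C(|u'|+|u|+1)$, so $u$ is of exponential type. Hence $u=\sum_{i\ge0}u_ix^i$ with $|u_i|\le C^{i+1}/i!$, where $C$ may now depend on $u$.

After changing the sign of $u$, we may assume $u_0\le0$. Since $\int uw_1=0$, some $u_i$ with $i\ge1$ is positive. Let $\pi_0=1$ and $\pi_{i+1}=\pi_i\sqrt{(2i+n+1)/(4\kappa)}$. Then $\pi_i\le C^i\sqrt{i!}$, so $\hat u_i=\pi_iu_i$ is rapidly decreasing. Comparing the coefficients of $x^i$ in the equation gives
\[
\hat D_i\hat u_i-\hat B_i\hat u_{i+1}-\hat B_{i-1}\hat u_{i-1}=\ell\hat u_i\qquad(i\ge1).
\]
Let $y_i=\max(\hat u_i,0)$. Then $y_0=0$, $y\ne0$ and $\hat u_i\le y_i$. Multiplying the last relation by $y_i$ and summing over $i\ge1$, we obtain $\hat q(y)\le\ell\sum y_i^2$. By \eqref{forms}, $\ell>\gamma$. Together with the case $m=2$, this proves $\gamma^\perp>\gamma$. \qed

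\end{document}
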